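# A sharp form of the Druţu–Sapir theorem on group actions on tree-graded spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the points and pieces of a tree-graded space embed in a Λ-tree, equivariantly for the whole automorphism group. For finitely generated groups this gives the theorem of Druţu and Sapir with exact control of arc stabilizers. For finitely presented groups we eliminate the last case of that theorem and obtain splittings with no chain condition. An example shows that this case cannot be eliminated for finitely generated groups. The same method extends Levitt's theorem on non-nesting actions to finitely generated groups.

## 1. Introduction

A complete geodesic space $F$ is *tree-graded* with respect to a family of closed geodesic subsets, called pieces, if two pieces share at most one point and every simple geodesic triangle lies in a piece [DS1]. From now on "piece" means a piece with more than one point. An arc *crosses* a piece if it meets it in more than one point. The *transversal trees* are the classes of points joined by geodesics that cross no piece. They are $\mathbb R$-trees.

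Groups act on $F$ by isometries permuting the pieces. The action is *non-trivial* if no point and no piece is invariant. We write $G_u$ for the stabilizer of a point or piece $u$. Stabilizers of arcs and tripods are pointwise.

### Previous results

Let $\mathcal C_1$ be the class of stabilizers of subsets of $F$ all of whose finitely generated subgroups stabilize two distinct pieces. Druţu and Sapir [DS2, Theorem 3.1] proved that a finitely generated group $G$ acting non-trivially on $F$ acts non-trivially on one of the following:

- **(I)** the $\mathbb R$-tree $F/{\approx}$ obtained by giving the pieces length zero;
- **(II)** a simplicial tree with edge stabilizers $G_P\cap G_a$, where $a$ is a point of the piece $P$;
- **(III)** a simplicial tree with edge stabilizers in $\mathcal C_1$;
- **(IV)** an $\mathbb R$-tree whose arc stabilizers are locally contained in $\mathcal C_1$-by-abelian groups. They are in $\mathcal C_1$ if $G$ is finitely presented.

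They deduce splittings using Rips theory [BF, Gu]. This needs a chain condition or uniform bounds on stabilizers, even for finitely presented groups, and it enlarges the edge groups by a further extension. To our knowledge this is still the best general result. See [SV] for a recent use of the theory.

Case (IV) rests on Levitt's theorem [Le]: a non-trivial non-nesting action of a finitely presented group on a real tree yields an isometric one, in which a subgroup fixing an arc also fixes an arc of the original tree. Bowditch and Crisp [BC] transferred it to median pretrees. Dasgupta and Hruska [DH, Proposition 9.2] extended it to relatively finitely presented groups, and Ivanov [Iv] treated groups with special generating conjugacy classes. For general finitely generated groups, the version in [DS2, §2.5] controls only the derived subgroups of arc stabilizers, and only locally.

### New results

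Let $\widehat F$ be the set of all points and pieces of $F$. It has natural segments (§3). The segment between two points consists of the pieces crossed by a geodesic joining them, together with the points of that geodesic which are not interior to a crossing. Let ${}^*\mathbb R$ be the ultrapower of $\mathbb R$ along a non-principal ultrafilter $\omega$ on $\mathbb N$.

**Theorem A.** *For any group $G$ acting on $F$, there are an isometric action of $G$ on a ${}^*\mathbb R$-tree and an equivariant median-preserving injection of $\widehat F$ into that tree, isometric on each transversal tree. A subgroup fixes a point of the tree if and only if it fixes an element of $\widehat F$.*

Let $\mathcal C_\infty$ be the class of groups $G_x\cap G_y$, where $x,y\in F$ are joined by a geodesic crossing infinitely many pieces. Such a group stabilizes each of these pieces.

**Theorem B.** *Let a finitely generated group $G$ act non-trivially on $F$. Then $\widehat F$ has a unique minimal nonempty invariant convex subset $X$, and exactly one of the following holds.*

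**(a)** *$X$ contains no piece. Then $X$ is a subtree of a $G$-invariant transversal tree.*

**(b)** *$X$ contains a piece, and each segment of $X$ contains finitely many. Then $G$ acts non-trivially on a simplicial tree whose vertex stabilizers are stabilizers of pieces or of transversal trees, and whose edge stabilizers are groups $G_P\cap G_a$ with $a\in P$.*

**(c)** *Some segment of $X$ contains infinitely many pieces. Then $G$ has a non-trivial minimal isometric action on an $\mathbb R$-tree $T$, with an equivariant median-preserving map $X\to T$, such that either*

- **(c1)** *$T$ is simplicial and every edge stabilizer is an increasing union of groups in $\mathcal C_\infty$; or*
- **(c2)** *every arc stabilizer belongs to $\mathcal C_\infty$, and every tripod stabilizer is the stabilizer of three points of $F$.*

*Every finitely generated subgroup fixing an element of $\widehat F$ is elliptic in these trees.*

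Thus both "locally" and "by-abelian" disappear from (IV), without finite presentation.

**Theorem C.** *In case (c), $G$ splits over a subgroup $C$ that stabilizes each of infinitely many pieces, provided that either*

1. *$G$ is finitely presented, or just of type $FP_2$ over $\mathbb Z/2$, in which case $C$ is finitely generated; or*
2. *the groups in $\mathcal C_\infty$ are finitely generated and satisfy the ascending chain condition.*

So (IV) can be deleted for finitely presented groups. With no hypothesis on stabilizers, such a group either preserves a transversal tree or splits over a subgroup of some $G_P\cap G_a$. Nothing more can be said in the first alternative than for general $\mathbb R$-trees, since these are tree-graded by singletons. (The preprint [D2] asserts that a finitely presented group acting non-trivially on an $\mathbb R$-tree always has some splitting. We do not use it; our concern is the edge group.)

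Part 2 also extends Rips' theorem: *a finitely generated group acting freely on $\widehat F$ is a free product of free abelian groups and surface groups.* Indeed, each non-cyclic Grushko factor must be in case (a), where [GLP] applies.

The hypotheses of Theorem C cannot be dropped.

**Theorem D.** *There is a finitely generated group with property FA acting non-trivially on a tree-graded space $F$ for which $F/{\approx}$ is a point. For this action none of (I), (II), (III) holds.*

Finitely generated FA groups acting non-trivially on $\mathbb R$-trees were first constructed by Dunwoody and Minasyan; see [Mi]. Theorem D requires in addition an invariant family of pieces carrying all the length.

**Theorem E.** *Let a finitely generated group $G$ act on an $\mathbb R$-tree $Z$ by betweenness-preserving bijections, with no global fixed point, so that no element maps an arc properly into itself. Then $G$ has a non-trivial minimal isometric action on an $\mathbb R$-tree $T$, with an equivariant median-preserving map from the minimal subtree of $Z$ to $T$, such that either*

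- *every arc (tripod) stabilizer of $T$ is an arc (tripod) stabilizer of $Z$; or*
- *$T$ is simplicial and every edge stabilizer is an increasing union of arc stabilizers of $Z$.*

*In particular, a finitely generated subgroup fixing an arc of $T$ fixes an arc of $Z$.*

The main idea is to count the crossings of length greater than $1/n$. On any finite configuration this count is additive along segments once $n$ is large. This replaces both the transfinite induction and the use of Levitt's theorem in [DS2].

## 2. Median pretrees

A *median pretree* [Bo] is a set $Z$ with *segments* $[u,v]=[v,u]\subset Z$ such that:

- **(M1)** $[u,v]$ is linearly ordered from $u$ to $v$, and for $y\le z$ in it, $[y,z]$ is the order interval between them;
- **(M2)** for all $u,v,w$ there is a *median* $m(u,v,w)\in[u,v]\cap[v,w]\cap[w,u]$.

The three segments then form a tripod, whose three *legs* meet only at the median. We use the following usual consequences. First, $[u,w]\subset[u,v]\cup[v,w]$. Second, a finite concatenation of non-degenerate segments in which consecutive ones meet only at their common endpoint is a segment. Third, finitely many pairwise intersecting convex sets have a common element.

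Distinct $u,v$ are *adjacent* if $[u,v]=\{u,v\}$. Call an action of $G$ on $Z$ *tame* if all segments are Dedekind complete, no element maps a segment properly into itself, and no element exchanges two adjacent elements. In this section all actions are tame.

The next lemma adapts standard arguments of Tits and Serre; compare [Le, Theorem 3].

**Lemma 2.1.**

1. *If $g$ fixes $u$, it fixes $m(u,y,gy)$ for every $y$. Fixed sets are convex.*
2. *If $g$ fixes nothing, there is $x$ such that the segments $g^n[x,gx]$, $n\in\mathbb Z$, concatenate to a line $A_g$. Every nonempty convex set invariant under a non-zero power of $g$ contains $A_g$.*
3. *If $G$ is finitely generated and each of its elements has a fixed element, then $G$ has one.*

*Proof.* (1) Let $m=m(u,y,gy)$. Both $m$ and $gm$ lie in $[u,gy]$. So $[u,m]$ and $g[u,m]$ are nested, hence equal. If $g$ fixes $u$ and $v$, the same argument applies to every element of $[u,v]$.

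(2) Take any $y$ and let $x=m(g^{-1}y,y,gy)$. Both $x$ and $gx$ lie in $[y,gy]$.

Suppose $gx<x$. Then $x$ and $g^2x$ lie in $[gx,gy]$. So $J=[gx,x]$ and $gJ$ are nested, hence equal. By (1), $g$ acts on $J$ as an order-reversing involution. By completeness it fixes an element or exchanges adjacent elements, a contradiction.

Hence $x<gx$. The segments $[g^{-1}x,x]\subset[g^{-1}y,x]$ and $[x,gx]\subset[x,gy]$ meet only in $x$, which gives the line $A_g$. No half of this line lies in a segment, since its supremum there would be fixed by $g$.

Therefore, for any $z$ and large $n$, the element $q=m(z,g^{-n}x,g^nx)$ is interior to $[g^{-n}x,g^nx]$, and $[z,q]\cap A_g=\{q\}$. By concatenation, $[z,g^kz]\supset[q,g^kq]$ for $k\neq0$. The last assertion follows.

(3) It suffices to show that any $g,h$ have a common fixed element. Let $gh$ fix $y$, and put $z=hy=g^{-1}y$. By (1), $[y,z]$ contains $p$ fixed by $h$ and $q$ fixed by $g$.

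If $p\le q$, then $h^{-1}q\in[y,p]$ and $gh$ maps $[y,h^{-1}q]$ onto $[y,q]$. So $h^{-1}q=q$. If $q\le p$, then $gp\in[y,q]$ and $gh$ maps $[y,p]$ onto $[y,gp]$. So $gp=p$. ∎

A *wall* is a partition of $Z$ into two nonempty convex sets. If it separates $u$ and $v$, then each $z$ is on the same side as $m(u,v,z)$. So the wall is determined by the way it cuts $[u,v]$.

**Lemma 2.2.** *For each wall there are $p\ne v$ such that the wall separates $p$ from all of $(p,v]$, and its stabilizer is the increasing union of the groups $G_p\cap G_y$ as $y\in(p,v]$ decreases.*

*Proof.* Call $p$ a *tip* of a side $A$ if $p\in A$ and $p$ lies on every segment from $A$ to the other side $B$. A side has at most one tip.

By completeness we may name the sides so that, for some $u\in A$ and $v\in B$, the set $A\cap[u,v]$ has a last element $p$. Let $u'\in A$ and $v'\in B$. Then $m(u',p,v)\in A\cap[p,v]=\{p\}$. So $p\in[u',v]\subset[u',v']\cup B$, and $p$ is a tip.

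An element exchanging the sides would exchange two adjacent tips. Hence each $g$ stabilizing the wall preserves $B$ and fixes $p$. By Lemma 2.1(1) it also fixes $m(p,v,gv)\in(p,v]$. Conversely, $G_p\cap G_y$ preserves $B=\{z:p\notin[z,y]\}$. The union is increasing because fixed sets are convex. ∎

### Length functions

Let $\Lambda$ be an ordered abelian group. A *length function* is a symmetric map $d:Z\times Z\to\Lambda_{\ge0}$ such that
$$d(u,w)=d(u,v)+d(v,w)\qquad\text{whenever }v\in[u,w].$$
Its Gromov products are $(u\cdot v)_w=d(w,m(u,v,w))$. Of the two elements $m(u,z,w)$ and $m(v,z,w)$ of $[w,z]$, the one nearer to $w$ lies in $[w,u]\cap[w,v]$. So $d$ is a $0$-hyperbolic pseudometric.

A $0$-hyperbolic $\Lambda$-metric space with Gromov products in $\Lambda$ spans a canonical $\Lambda$-tree [Ch, Theorem 2.4.4]. We obtain a $\Lambda$-tree $T_d$ and a distance-preserving map $f:Z\to T_d$, such that $T_d$ is the union of the segments between points of $f(Z)$. If $d$ is invariant, then $G$ acts on $T_d$ and $f$ is equivariant.

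The map $f$ preserves medians, so all branch points of $T_d$ lie in $f(Z)$. Thus each point outside $f(Z)$ has exactly two directions and determines a wall of $Z$. A real length function with integer values gives a simplicial tree.

### Finitely generated groups

Suppose now that $G$ has a finite symmetric generating set $S$ and fixes no element of $Z$. By Lemma 2.1, some $g$ fixes nothing, and the convex hull $X$ of $G\cdot A_g$ is the unique minimal nonempty invariant convex set. We call $X$ the *core*. By Lemma 2.1(1) and (3), a finitely generated subgroup with a fixed element in $Z$ has one in $X$.

Fix $x_0\in X$ and call the segments $[x_0,sx_0]$, $s\in S$, *basic*. We have:

**(∗)** *Every segment of $X$ is a finite concatenation of segments, each lying in a translate of a basic segment.*

Indeed, by (M2) the pairs $u,v$ for which this holds form an equivalence relation, and the class of $x_0$ is convex and invariant.

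**Lemma 2.3.** *Let $c_n:X\times X\to\mathbb R_{\ge0}$ be symmetric and invariant, with*
$$|c_n(u,w)-c_n(u,v)-c_n(v,w)|\le1\qquad\text{for }v\in[u,w].$$
*If $r_n=\max_{s\in S}c_n(x_0,sx_0)\to\infty$, then $d=\lim_\omega c_n/r_n$ is a non-zero invariant real length function.*

*Proof.* The limit is finite by (∗). It is additive because $1/r_n\to0$. Finally $\max_s d(x_0,sx_0)=1$. ∎

**Proposition 2.4.** *Let $d$ be a non-zero invariant real length function on the core $X$. Then the action on $T_d$ is non-trivial and minimal. Moreover, one of the following holds.*

**(R)** *For each arc $\alpha\subset T_d$ there is a smallest segment $I_\alpha=[u,v]$ of $X$ mapping onto $\alpha$. The stabilizer of $\alpha$ is $G_u\cap G_v$. The stabilizer of a tripod is the stabilizer of three endpoints of such segments, one over each end of the tripod.*

**(S)** *There is a non-zero invariant integer-valued length function $d'$ such that each edge stabilizer of $T_{d'}$ is an increasing union $\bigcup_{y\in(p,v]}G_p\cap G_y$, where $d(p,y)>0$ for all these $y$.*

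*Proof.* Suppose $G$ fixes a point of $T_d$. The preimages of closed balls about it are convex and invariant, hence empty or equal to $X$. So $f(X)$ lies on a sphere about that point. The median of three distinct points of a sphere in an $\mathbb R$-tree lies strictly inside the sphere. Thus $f(X)$ has exactly two points. Their preimages are disjoint convex sets invariant under $g^2$ for every $g$, contradicting Lemma 2.1(2).

So the action is non-trivial, and some $h\in G$ is hyperbolic on $T_d$. For $x\in A_h$ we have $f(x)\in[h^{-1}f(x),hf(x)]$, so $f(x)$ lies on the axis of $h$. Every invariant subtree therefore has nonempty preimage, which must be $X$. This proves minimality.

*First case: $f$ maps every segment $[u,v]$ onto $[f(u),f(v)]$.* Given $\alpha=[a,b]$, take a segment from $f^{-1}(a)$ to $f^{-1}(b)$. By completeness and surjectivity it has a last element $u$ over $a$ and a first element $v$ over $b$. The fibres of $f$ are convex, so by concatenation every segment from $f^{-1}(a)$ to $f^{-1}(b)$ contains $[u,v]$. Thus $I_\alpha=[u,v]$ is canonical, and the stabilizer of $\alpha$ is $G_u\cap G_v$.

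For a subarc $\beta\subset\alpha$, the segment $I_\beta$ lies in $I_\alpha$ and contains all elements of $I_\alpha$ over the interior of $\beta$. It starts at $u$ if $\beta$ starts at $a$. The statement on tripods follows, and (R) holds.

*Second case: some $f([u,v])$ misses a point of $[f(u),f(v)]$.* By completeness it misses an open subarc $\gamma$. Since $f$ preserves medians, $\gamma$ is disjoint from $f(X)$. All points of $\gamma$ determine the same wall $W$.

If $gW$ separates $y$ and $z$, then $g\gamma\subset[f(y),f(z)]$. Distinct translates of $W$ come from disjoint translates of $\gamma$. So the number $d'(y,z)$ of translates of $W$ separating $y$ and $z$ is at most $d(y,z)/|\gamma|$. It is a non-zero invariant length function.

Distinct walls cut a segment at distinct places. So every vertex of $T_{d'}$ is the image of an element of $X$, and the edges correspond bijectively to the translates of $W$. Lemma 2.2 now gives (S). ∎

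## 3. Proofs of Theorems A and B

The *cut set* of an arc in $F$ is the arc minus the interiors of the subarcs in which it crosses pieces. We use the following facts from [DS1, §2.1]; see also [DS2, §2.2].

- **(F1)** An arc with endpoints in a piece lies in that piece.
- **(F2)** Arcs with the same endpoints cross the same pieces and have the same cut set.
- **(F3)** If $P$ is a piece and $v$ is a point or another piece, there is a unique point $\pi_P(v)\in P$ lying on every arc, possibly degenerate, from $P$ to $v$.

For $x,y\in F$, let $[x,y]\subset\widehat F$ consist of the cut set and the crossed pieces of a geodesic from $x$ to $y$. Order it along the geodesic, placing each crossed piece $P$ between its entry point $\pi_P(x)$ and its exit point $\pi_P(y)$. Put $\pi_u(v)=u$ when $u$ is a point. Define $[u,u]=\{u\}$ and, for distinct $u,v\in\widehat F$,
$$[u,v]=\{u\}\cup[\pi_u(v),\pi_v(u)]\cup\{v\}.$$

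**Lemma 3.1.** *$\widehat F$ is a median pretree with complete segments. Its adjacent pairs are the pairs $\{P,a\}$, where $P$ is a piece and $a\in P$.*

*Proof.* Subarcs of geodesics are geodesics, and a geodesic leaves a piece at the projection of everything that follows. This gives (M1). Completeness follows from compactness of cut sets. The description of adjacent pairs is immediate.

For (M2), consider first three points $x,y,z$. Take an arc from $x$ to $y$, and an arc from $z$ to $x$ stopped at its first point $q$ on the former. We get a topological tripod with centre $q$. By (F2) we may use it to compute the three segments.

If two legs begin at $q$ with non-degenerate subarcs in the same piece $P$, then all three sides cross $P$, and $P$ is a median. Otherwise $q$ lies in all three cut sets and is a median.

For three distinct elements of $\widehat F$, replace each piece $P$ among them by a point of $P$ different from the projections of the other two. This prolongs both segments ending at $P$ by the same single element. So a median of the new triple is a median of the old one. ∎

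For a piece $P$ interior to $[u,v]$, its *weight* in $[u,v]$ is the distance in $F$ between its two neighbours there. This is the length of the crossing. In any segment the weights are positive and have finite sum. For $u\ne v$ put
$$N_n(u,v)=\#\{\text{interior pieces of }[u,v]\text{ of weight}>1/n\}+\tfrac12\,\#\{\text{pieces among }u,v\},$$
and put $N_n(u,u)=0$. These numbers are finite and invariant. For $v\in[u,w]$ we have
$$N_n(u,w)=N_n(u,v)+N_n(v,w),\tag{1}$$
unless $v$ is an interior piece of weight at most $1/n$, in which case the two sides differ by $1$. So for fixed $u,v,w$, equation (1) holds for all large $n$.

Let $\ell(u,v)$ be the Lebesgue measure of the cut set of a geodesic from $\pi_u(v)$ to $\pi_v(u)$, with $\ell(u,u)=0$. This is an invariant length function. On $F$ it is the pseudometric defining $F/{\approx}$.

**Proof of Theorem A.** Let $\delta(u,v)\in{}^*\mathbb R$ be the class of the sequence $\ell(u,v)+N_n(u,v)$. By (1), $\delta$ is an invariant length function.

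Let $u\neq v$. If $[u,v]$ contains a piece, then $\delta(u,v)\ge1/2$. Otherwise $u$ and $v$ lie in one transversal tree, and $\delta(u,v)$ is their distance in $F$. Hence $f:\widehat F\to T_\delta$ is injective, and it is isometric on transversal trees.

A proper subsegment has smaller $\delta$-length, so no element maps a segment properly into itself. With Lemma 3.1, this shows that the action on $\widehat F$ is tame. A subgroup fixing a point of $T_\delta\setminus f(\widehat F)$ stabilizes a wall, so it fixes an element of $\widehat F$ by Lemma 2.2. ∎

**Proof of Theorem B.** The action on $\widehat F$ is tame and has no fixed element, so it has a core $X$. Case (a) is clear.

In case (b), let $d(u,v)$ be the number of adjacent pairs in $[u,v]$. This is a non-zero invariant integer-valued length function on $X$. The vertices of $T_d$ are the pieces in $X$ and the nonempty intersections of $X$ with transversal trees. Its edges are the adjacent pairs in $X$. The action is non-trivial by Proposition 2.4.

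In case (c), some basic segment contains infinitely many pieces, by (∗). So Lemma 2.3 applies to $c_n=N_n$. The resulting length function $d$ has the property
$$d(u,v)>0\ \Longrightarrow\ [u,v]\text{ contains infinitely many pieces}.\tag{2}$$
In particular $d$ vanishes on adjacent pairs. Apply Proposition 2.4.

If (R) holds, the endpoints of $I_\alpha$ are points of $F$, since an endpoint that is a piece could be removed. By (2), $T=T_d$ satisfies (c2).

If (S) holds, then $p$ has no successor in $[p,v]$, so $p$ is a point. Any two pieces have a point between them, so we may restrict the union to points $y$. By (2), $T=T_{d'}$ satisfies (c1).

Finally, a finitely generated subgroup with a fixed element in $\widehat F$ has one in $X$, and hence in each of these trees. ∎

## 4. Proof of Theorem C

Keep the length function $d$ of case (c).

### Part 1

We use Dunwoody's tracks and the Kneser-type counting argument of [D1]. The new point is that the weights force the tracks to be compact modulo the group.

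Choose $g\in G$ hyperbolic on $T_d$, and a point $x\in A_g\cap F$. By (2), $[x,gx]$ contains infinitely many pieces. No piece lies in two of the segments $g^j[x,gx]$.

Let $Y$ be the simplicial $2$-complex with vertex set $G$ whose simplices are the sets of at most three elements with word diameter at most $R$. It is locally finite, and $G$ acts on it properly and cocompactly. Take $R$ so large that $e_0=\{1,g\}$ is an edge, every edge lies in a triangle, and $H^1(Y;\mathbb Z/2)=0$. The last condition is our only use of the hypothesis on $G$.

To an edge $e=\{h,h'\}$ associate the segment $J_e=[hx,h'x]$. Each triangle then gives a tripod in $\widehat F$.

**Step 1: leaves.** A *mark* is a pair $(e,P)$, where $P$ is a piece in $J_e$. Its weight is that of $P$ in $J_e$. For each $\varepsilon>0$ there are only finitely many orbits of marks of weight at least $\varepsilon$.

Link the marks $(e,P)$ and $(e',P)$ if $e$ and $e'$ lie in a common triangle. Call the classes of the generated equivalence relation *leaves*. A mark $(e,P)$ is *singular* if $P$ is the median of the tripod of some triangle containing $e$. A leaf is *regular* if it has no singular mark.

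Let $(e,P)$ be non-singular. In each triangle containing $e$, the piece $P$ is interior to one leg. So it occurs on exactly two sides, with the same weight. Following a chain of links up to its first singular mark, we see that every mark in a non-regular leaf has the weight of some singular mark.

There are finitely many orbits of singular marks, so their weights are bounded away from zero. Hence **all but finitely many marks on $e_0$ lie in regular leaves**.

**Step 2: tracks.** A regular leaf has the form $E\times\{P\}$ and has constant weight. Call such an edge set $E$ a *track*. Each triangle has $0$ or $2$ sides in $E$, and $E$ is connected through these triangles. Therefore no track properly contains another.

Only finitely many translates of $E$ contain a given edge, because that edge has finitely many marks of the given weight. The marks of $E\times\{P\}$ lie in finitely many $G$-orbits, and an element taking one of them to another preserves the leaf. So the stabilizer of $E$ acts properly and cocompactly on a connected locally finite graph. It is therefore finitely generated.

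Let $\Pi(E)$ be the set of all pieces $P$ for which $E\times\{P\}$ is a regular leaf. It is contained in $J_e$ for every $e\in E$. In a triangle with two sides in $E$, it lies in the interior of their common leg. A piece between two members of $\Pi(E)$ lies in the interior of all the same legs, so it belongs to $\Pi(E)$.

Distinct tracks containing $e$ have disjoint sets $\Pi(E)$. So these tracks are linearly ordered along $J_e$. For two sides of a triangle, the two orders agree on the common leg.

**Step 3: some $\Pi(E)$ is infinite.** Let $\nu$ be the number of orbits of triangles, and let $\mathcal E$ be a union of finitely many orbits of tracks. Each edge lies in finitely many members of $\mathcal E$. Call $E\in\mathcal E$ *extreme* if, in some triangle, it is the first or last member of $\mathcal E$ along its leg. At most $6\nu$ orbits are extreme.

Suppose $E$ is not extreme. Then it has two immediate neighbours in $\mathcal E$ at each $e\in E$. This unordered pair is the same at two edges of $E$ in a common triangle, so it is constant along $E$. A neighbour would then properly contain $E$, which is impossible.

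So there are at most $6\nu$ orbits of tracks altogether, and only finitely many tracks contain $e_0$. By Step 1, one of them, say $E$, has $\Pi(E)$ infinite.

**Step 4: the splitting.** On each edge of $Y$, place equally spaced interior points, one for each translate of $E$ containing that edge, in the order of Step 2. Join corresponding points by chords in the triangles. The orders agree on common legs, so the chords are disjoint.

This is an invariant pattern of tracks in the sense of [D1]. Since $H^1(Y;\mathbb Z/2)=0$, each track separates $Y$ into two sides, and the dual graph is a tree.

By the choice of $x$, the track $g^jE$ contains $g^ie_0$ exactly when $i=j$. So each of $E,gE,\dots,g^{k-1}E$ separates $1$ from $g^k$. The action on the dual tree is therefore non-trivial. After subdividing, we see that $G$ splits over the subgroup $C$ preserving $E$ and each of its sides. This subgroup is finitely generated by Step 2.

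Orient all edges of $E$ from one side to the other. They all induce the same order on $\Pi(E)$, because this holds for two edges in a common triangle. The group $C$ preserves this order and the weights. Only finitely many members of $\Pi(E)$ have a given weight, so $C$ fixes every member. ∎

### Part 2

In case (c1), the chain condition puts the edge stabilizers in $\mathcal C_\infty$, and we are done. So assume that (R) holds for $T=T_d$.

We use Guirardel's Main Theorem [Gu]. It concerns a non-trivial minimal action of a finitely generated group on an $\mathbb R$-tree. It applies if the arc stabilizers satisfy the ascending chain condition, are finitely generated, and are not properly contained in conjugates of themselves. It concludes that either

- the group splits over the stabilizer of an arc or of an infinite tripod; or
- the tree is a graph of actions, each vertex action being simplicial, axial (a line with a finitely generated group of isometries having dense orbits), or of Seifert type (dual, modulo its kernel, to an arational measured foliation on a compact $2$-orbifold).

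The hypotheses hold here. The last one follows from the chain condition, because $\mathcal C_\infty$ is closed under conjugation. If all vertex actions are simplicial, then $G$ splits over an arc stabilizer. So it suffices to exclude axial and Seifert actions.

Either type provides an arc $\alpha\subset T$, a disjoint union $\Omega$ of one or two copies of $\alpha$, finite sets $D,D'\subset\Omega$ containing the endpoints, and a bijection
$$\varphi:\Omega\setminus D\to\Omega\setminus D'$$
which has no periodic point and agrees on each component with an element of $G$. In the axial case, two rationally independent translations give an irrational rotation. In the Seifert case, pass to a finite surface cover and take the first-return map on the two sides of a transverse arc [FLP, Exposé 5]. It has no periodic point because no regular leaf is closed.

For an interior point $a$ of $\alpha$, let $\mu(a)$ be the total weight of the pieces of $I_\alpha$ lying over $a$. Then $\sum_a\mu(a)<\infty$. By (2), $\mu$ is positive on a dense set. Since $hI_\beta=I_{h\beta}$ for every arc $\beta$ and every $h\in G$, the map $\varphi$ preserves $\mu$.

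So there are infinitely many $\varphi$-orbits on which $\mu>0$, and each is finite. Not being periodic, each ends in the finite set $D$. This is a contradiction. ∎

## 5. Proof of Theorem E

The action on $Z$ is tame. By Proposition 2.4, it suffices to find a non-zero invariant real length function on the core $X$. We imitate the construction of Haar measure by covering numbers.

A *subdivision* $\mathcal J$ is a choice of finite subdivision into arcs of each non-degenerate basic segment. A segment is *$\mathcal J$-small* if it has a translate inside a member of $\mathcal J$. It is *negligible* if it is $\mathcal J$-small for every $\mathcal J$. A wall of $X$ is *essential* if no segment joining its two sides is negligible. All these notions are $G$-invariant. Let $\mathcal W$ be the set of essential walls that cut a basic segment.

*The set $\mathcal W$ is nonempty.* Suppose otherwise. A point $p$ of a basic segment and a direction at $p$ along that segment determine a wall, which is inessential. So a short arc leaving $p$ in this direction is negligible. By compactness there is a subdivision $J_1,\dots,J_k$ into negligible arcs.

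Bisect all these arcs to get a finer subdivision. By negligibility, each $J_i$ has a translate properly contained in some $J_j$. Following a cycle of indices gives an element mapping an arc properly into itself, a contradiction.

*If $\mathcal W$ is finite,* let $d(u,v)$ be the number of essential walls separating $u$ and $v$. It is finite by (∗), and it is the required length function.

*If $\mathcal W$ is infinite,* some basic segment is cut by infinitely many essential walls, at distinct places. So for each $n$ it contains $n$ disjoint non-negligible arcs. Taking a common refinement, choose $\mathcal J_n$ for which none of them is small.

Let $c_n(u,v)$ be the least number of $\mathcal J_n$-small segments whose concatenation is $[u,v]$. It is finite by (∗). Subsegments of small segments are small, so for $v\in[u,w]$,
$$c_n(u,w)\le c_n(u,v)+c_n(v,w)\le c_n(u,w)+1.$$
On the chosen basic segment $c_n\ge n$, since each of the $n$ arcs must contain a division point. Lemma 2.3 gives the length function. ∎

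## 6. Proof of Theorem D

### The model piece

Let $M$ be the free product $\mathbb R*\mathbb R$, with the left-invariant metric given by the sum of the absolute values of the syllables. It is an $\mathbb R$-tree with four directions at every point, and every segment extends to a line.

Isometric automorphisms permute the four components of $M\setminus\{1\}$ transitively. Exchanging components at the finitely many corners of a segment, one corner at a time, straightens it. So any two oriented segments of equal length are congruent.

In particular, any two points $b\ne b'$ are exchanged by an isometric involution fixing every point equidistant from them: exchange the two relevant components at their midpoint by mutually inverse isometries.

### The space

Fix $o\in M$. Let $D=\operatorname{Isom}(M)\times\mathbb Z^2$ act on $M$ through its first factor. For $n\geq1$ choose an involution $\iota_n\in D$ moving $o$ by $3^{-n}$. For $n\ge0$ let
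$$H_n=D*\langle\tau_n\mid\tau_n^2\rangle.$$
Build an $\mathbb R$-tree $F_n$ from copies $hM$, indexed by $H_n/D$, by adding for each coset $h\langle\tau_n\rangle$ an *edge* of length $3^{-n}$ from $ho$ to $h\tau_no$. This is the Bass–Serre tree with the vertices $hD$ blown up to copies of $M$.

Embed $H_n$ in $H_{n+1}$ by the identity on $D$ and $\tau_n=\tau_{n+1}\iota_{n+1}\tau_{n+1}$. Map $F_n$ equivariantly to $F_{n+1}$ by the identity on $M$, sending the edge from $o$ to $\tau_no$ onto the geodesic through
$$o,\qquad \tau_{n+1}o,\qquad \tau_{n+1}\iota_{n+1}o,\qquad \tau_no.$$
This map preserves lengths and folds nothing, so it is an isometric embedding. The middle third of each old edge lies in a new copy of $M$.

Let $F_\infty=\bigcup F_n$ and $H=\bigcup H_n$. Any two copies of $M$ are at positive distance. So the completion $F$ of $F_\infty$ is an $\mathbb R$-tree, tree-graded by their closures and the remaining singletons. In each edge the pieces cover all but a null Cantor set. Hence $\ell=0$ and $F/{\approx}$ is a point.

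We work in $F_\infty$ and call the copies of $M$ pieces. Automorphisms, meaning isometries that permute the pieces, extend to $F$.

A *branch* at a piece $Q$ is a component of $F_\infty\setminus Q$. Let $U$ be the branch at $M$ containing all $\tau_no$. The branches at $hM$ are the distinct sets $hdU$, $d\in D$, and infinitely many are attached at each point of $hM$.

**(†)** *Let $hU\ne kU$ be branches at a piece $Q$, attached at $b$ and $b'$. There is an involutive automorphism that preserves $Q$, agrees with $kh^{-1}$ on $hU$, and fixes pointwise every branch at $Q$, other than these two, attached at a point equidistant from $b$ and $b'$.*

If $b=b'$, exchange just these two branches. Otherwise start with the involution of $Q$ described above. Match the branches over each pair of exchanged points, matching $hU$ with $kU$, and exchange matched branches by mutually inverse elements of $H$. Use the identity on the branches over fixed points.

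Call an involutive automorphism *local* if it fixes some branch pointwise. The involutions in (†) are local.

Identify the geodesic from $o$ to $\tau_0o$ with $[0,1]$. For $k\ge1$ the piece $Q_k=\tau_kM$ meets it in $[3^{-k},2\cdot3^{-k}]$. The branches at $Q_k$ containing $0$ and $1$ are, respectively,
$$V_k=\tau_kU,\qquad W_k=\tau_k\iota_kU.$$
Put also $V_0=\tau_0U$. The $V_k$ decrease, the $W_k$ increase, and
$$F_\infty\setminus V_k\subset U,\qquad F_\infty\setminus W_k\subset V_{k-1}.\tag{3}$$

**Lemma 6.1.** *For $k\ge1$, let $\Gamma_k$ be generated by the involutive automorphisms that fix $V_{k+1}$ or $W_k$ pointwise. Then $\Gamma_k$ contains every local involution.*

*Proof.* Call a branch *good* if $\Gamma_k$ contains every involutive automorphism fixing it pointwise. Goodness is $\Gamma_k$-invariant and passes to larger branches. Call a piece good if all branches at it are good.

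*A piece $Q$ with good branches attached at two distinct points $a,b$ is good.* By (†), all branches attached on the sphere of $Q$ with centre $a$ through $b$ are good. This sphere has points at every distance in $[0,2\operatorname{dist}(a,b)]$ from $b$. Applying the same argument with centre $b$, we get the whole ball of radius $2\operatorname{dist}(a,b)$ about $b$. Iteration gives all of $Q$.

*If two good pieces $Q,Q'$ are joined by an edge of $F_n$, then all pieces of $F_n$ are good.* By (†), every other neighbour of $Q$ in $F_n$ is the image of $Q'$ under an involution fixing a branch at $Q$. That involution lies in $\Gamma_k$, so the neighbour is good. Continue along $F_n$.

By the first statement, $Q_k$ and $Q_{k+1}$ are good. They are joined by an edge of $F_{k+1}$, so all pieces of $F_{k+1}$ are good.

Suppose all pieces of $F_n$ are good. The piece containing the middle third of an edge of $F_n$ is then good by the first statement, since its two branches along the edge contain good branches. By the second statement, all pieces of $F_{n+1}$ are good. ∎

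### The group

By (†), choose a local involution $\rho$ that preserves $M$ and moves $o$. Choose also a local involution $\sigma$ that preserves $Q_1$ and agrees with $\tau_0$ on $V_1$. Then $\sigma V_1=W_1$ and $\sigma U=V_0$.

By Lemma 6.1, for each $n\ge1$ there are finite sets of involutions $L_n$, fixing $W_{2n}$ pointwise, and $R_n$, fixing $V_{2n+1}$ pointwise, such that
$$\rho,\sigma\in\langle L_n,R_n\rangle.$$
By (3), the elements of $R_n$ and of $\sigma L_n\sigma$ are supported in $U$. Also by (3), **$L_m$ and $R_n$ commute for $m>n$**, because their supports are disjoint.

Enumerate $\bigcup_n(R_n\cup\sigma L_n\sigma)$ as $(c_i)_{i\in\mathbb Z}$. We place these elements in a finitely generated group by a wreath product trick going back to [NN].

Let $\Omega=\bigcup_{z\in\mathbb Z^2}zU$, a union of branches attached at $o$. A permutation $\pi$ of $\mathbb Z^2$ acts on $F_\infty$ by $\pi(z)z^{-1}$ on $zU$, and trivially outside $\Omega$. Let $t$ be the permutation $(i,j)\mapsto(i+1,j)$. Let $s$ send $(0,j)$ to $(0,j+1)$ and fix the other columns. Each of $s,t$ is a product of two involutive permutations.

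Let $c$ be the involution acting as $zc_iz^{-1}$ on $zU$ for $z=(i,j)$ with $j\ge0$, and trivially elsewhere. With $b_i=t^{-i}ct^i$ we have
$$b_i\cdot sb_is^{-1}=c_i.$$
So there is a group $A$, generated by five involutions and supported in $\Omega$, that contains all the $c_i$. Put
$$G=\langle A,\rho,\sigma\rangle.$$

We have $\rho\Omega\cap\Omega=\emptyset$. In particular $\rho\Omega\subset V_1$, so
$$\rho\sigma\rho\,\Omega\subset\rho W_1\subset\rho U\subset\rho\Omega.$$
Hence **$A$ commutes with its conjugates by $\rho$ and by $\rho\sigma\rho$**.

### The action is non-trivial

Extend $U$ and $V_1$ to the corresponding components of $F\setminus\{o\}$ and $F\setminus\{\tau_1o\}$. Every point and every piece of $F$ lies in one of these two sets. The element $\rho$ moves the first off itself, and $\sigma$ moves the second off itself. So no point or piece is $G$-invariant.

### The group has property FA

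Let $G$ act without inversions on a simplicial tree. Recall that two commuting elliptic subgroups have a common fixed vertex.

*The group $A$ is elliptic.* Otherwise the finitely generated group $\rho A\rho$ contains a hyperbolic element. The group $A$ centralizes it, so acts on its axis by translations. Being generated by involutions, $A$ fixes the axis, a contradiction.

*The group $\langle\rho,\sigma\rangle$ is elliptic.* Suppose not, and let $A$ fix $v$. Then $R_n$ fixes $v$ and $L_n$ fixes $\sigma v$, while $\operatorname{Fix}(R_n)$ and $\operatorname{Fix}(L_n)$ are disjoint. So these two subtrees are separated by an edge of the finite path from $v$ to $\sigma v$. The same edge occurs for two indices $m>n$. It then separates $\operatorname{Fix}(L_m)$ from $\operatorname{Fix}(R_n)$, although $L_m$ and $R_n$ commute. This is a contradiction.

Finally, let $\langle\rho,\sigma\rangle$ fix $w$, and let $w'$ be the projection of $w$ to $\operatorname{Fix}(A)$. For $h\in\{\rho,\rho\sigma\rho\}$, the subtrees $\operatorname{Fix}(A)$ and $h\operatorname{Fix}(A)$ intersect and are at the same distance from $w$. So $w$ has the same projection to both, that is, $hw'=w'$. These two elements and $A$ generate $G$, so $G$ fixes $w'$.

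Property FA excludes (II) and (III), and $F/{\approx}$ being a point excludes (I). ∎
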